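\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage[unicode]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\shC}{\mathscr{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
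\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\newcommand{\subsecref}[1]{\S\ref{#1}}

\begin{document}

\title{Small Cohen-Macaulay modules and Jacobian ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13A30, 14F10, 32S35}
\keywords{Small Cohen-Macaulay module, Rees algebra, Jacobian ideal, Relative conormal
space, Hodge module, $V$-filtration}

\begin{abstract}
The Rees algebra of the Jacobian ideal of an arbitrary function on a smooth complex
variety is shown to have, locally, a maximal Cohen-Macaulay module of rank one. So does
the relative conormal space of a function on a singular variety, if the function
vanishes on the singular locus. This answers Hochster's question on small
Cohen-Macaulay modules for these rings. The answer becomes negative if the condition on
the singular locus is dropped, or if the function is replaced by a map. The module is
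built from the $V$-filtration of a Hodge module, and its dual is computed.
\end{abstract}
\maketitle

\section{Introduction}

We construct maximal Cohen-Macaulay modules over the Rees algebras of Jacobian ideals.
No hypothesis is made on the singularities of the function, or on the dimension. The
modules have rank one, their graded pieces are explicit ideals, and they are permuted
by duality.

\subsection{Background}
\label{subsec:background}

A \emph{small Cohen-Macaulay module} over a Noetherian local ring is a nonzero finitely
generated module whose depth is the dimension of the ring. Hochster \cite{Hochster}
asked whether every complete local ring has one. This is so in dimension at most two.
In dimension three, it is known for graded rings and for $F$-pure rings of prime
characteristic, and for certain quasi-Gorenstein Buchsbaum rings; see
\cite{Schoutens,ST}. In 2026, the general answer was found to be negative. Anghel
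\cite{Anghel} gave graded rings over $\CC$ without graded maximal Cohen-Macaulay
modules, and complete local counterexamples appear in \cite{OpenAI,Chen}; see also
\cite{AnghelSurvey,AC}. What remains of the problem is to decide it for the classes of
rings that occur in geometry.

One such class is basic to singularity theory. Let $f$ be a nonconstant function on a
smooth affine complex variety $X = \Spec A$, and let $J \subseteq A$ be the ideal
generated by its partial derivatives. The spectrum of the Rees algebra $A[JT]$ is the
relative conormal space of $f$, which records the limits of tangent hyperplanes to the
level sets. This algebra is Cohen-Macaulay when the critical points are isolated,
because $J$ is then a local complete intersection, and also for locally
quasi-homogeneous free divisors \cite{CN}. In general it is not Cohen-Macaulay (see
\cite{BMR}, or Example~\ref{ex:nonCM}). Nor does it help that $A$ is regular:
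Hochster's question for arbitrary rings reduces to the case of blow-up algebras of
regular rings \cite{Tavanfar}. For Jacobian ideals, the answer is nevertheless always
positive.

Near any given point, we can subtract a constant from $f$ and shrink $X$, so that $X$
has a coordinate system and $f$ has no critical value other than $0$. For
$k \geq 0$ and rational $0 < \alpha \leq 1$, let $I_k^{\alpha} \subseteq A$ be the
microlocal multiplier ideal of Saito \cite{SaitoMicro}, also called a higher
multiplier ideal \cite{SY}. The definition is recalled in \subsecref{subsec:CM}.

\begin{theorem*}
For every rational number $0 < \alpha \leq 1$, the direct sum
\[
	G^{\alpha} = \bigoplus_{k \geq 0} I_k^{\alpha} \, T^k
\]
is a finitely generated maximal Cohen-Macaulay module of rank one over $R = A[JT]$, and
over $A[(J,f)T]$. If $\omega_R$ is the graded canonical module, then
\[
	\Hom_R \bigl( G^{\alpha}, \omega_R \bigr) \simeq G^{1-\alpha+\varepsilon}(-1)
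	\qquad \text{for $0 < \varepsilon \ll 1$.}
\]
In particular, all local rings of $R$, and their completions, have small Cohen-Macaulay
modules.
\end{theorem*}

To our knowledge, existence was not known before for this class of rings, in any rank.
We should say that this is one case of Hochster's problem, and that we have not found
it stated as a separate conjecture.

\subsection{Outline of the paper}

The result is proved in a more general form (Theorem~\ref{thm:main}), for the relative
conormal space of a function on an arbitrary variety $Z$ that is smooth outside the
zero set of the function. Note that the local rings of $Z$ itself may have no small
Cohen-Macaulay module.

The proof of existence is short, given Saito's theory. On the associated graded of one
step of the $V$-filtration, $f$ is a nonzerodivisor, and the quotient by $f$ is built
from the nearby cycles. That quotient is Cohen-Macaulay by a theorem of Kashiwara and
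Saito. This argument is in \subsecref{subsec:CM}, and the dual module is found in
\S\S\ref{subsec:duality}--\ref{subsec:duality-proof}.

Most of the ingredients have a history. The relative conormal space was identified with
the characteristic variety of $D_X[s]f^s$ by Kashiwara \cite{Kashiwara}, and the case
of more general modules was treated by Ginsburg \cite{Ginsburg}. The idea of getting
Cohen-Macaulay sheaves on a given variety from a Hodge module was used by Ginzburg for
the commuting variety \cite{Ginzburg}. That the $V$-filtration is compatible with
duality goes back to Kashiwara and Saito; a version for $D_X[s]$-modules, in several
variables, is developed by Davis and Yang \cite{DY}. We prove the filtered statement
that we need.

\subsection{Applications and limits}

In \subsecref{subsec:blowup}, we compute the direct images of the corresponding sheaf
on the blow-up of $J$, using local duality on a vector bundle in the form given by
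Schnell \cite{Schnell}. In \subsecref{subsec:spread}, we deduce that the analytic
spread $\ell$ of $J$ at a point satisfies
\[
	\ell = 1 + \max_{k \geq 0} \pd I_k^{\alpha},
\]
and that $I_k^{\alpha} = Q \cdot I_{k-1}^{\alpha}$ for $k \geq \ell$ and every
reduction $Q$ of $J$. In particular, the ordinary multiplier ideals of $f$ have
projective dimension less than $\ell$. For a homogeneous polynomial, the formula
computes the rank of the Hessian matrix.

In \S\S\ref{subsec:maps}--\ref{subsec:conormal}, we show that the existence theorem
fails for polynomial maps in place of functions, and for functions that do not vanish
on the singular locus of $Z$. Only this part uses the recent counterexamples.

\section{Conormal spaces and the $V$-filtration}

All of our statements are local. We therefore let $X = \Spec A$ be a smooth irreducible
affine variety over $\CC$, of dimension $n$, with functions $x_1, \dotsc, x_n \in A$
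whose differentials form a basis of $\Omega_X^1$. Let $\partial_1, \dotsc, \partial_n$
be the dual vector fields, and $S = A[\xi_1, \dotsc, \xi_n]$ the graded coordinate ring
of $T^{\ast}X$.

A finitely generated module over an affine $\CC$-algebra is called \emph{Cohen-Macaulay
of dimension $e$} if each of its nonzero localizations at a maximal ideal has depth and
dimension $e$. The zero module is allowed. This property passes to extensions and
direct summands. It does not change under restriction of scalars, as long as the module
stays finitely generated.

\subsection{The relative conormal space}
\label{subsec:conormal-space}

Let $Z \subseteq X$ be an irreducible closed subvariety of dimension $d \geq 1$, and
let $f \in A$ be nonconstant on $Z$. The \emph{relative conormal space}
$W \subseteq T^{\ast}X$ is the closure of the set of pairs $(x,\xi)$, where $x$ is a
smooth point of $Z$ that is not a critical point of $f|_Z$, and $\xi|_{T_xZ}$ is a
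multiple of $df|_{T_xZ}$. Let $R$ be its coordinate ring, a graded domain of dimension
$n+1$. If $g_1, \dotsc, g_m$ generate the ideal of $Z$, and $g_0 = f$, then $R$ is the
subalgebra of $\CC[Z][T_0, \dotsc, T_m]$ generated over $\CC[Z]$ by the $n$ elements
$\sum_j (\partial_i g_j) T_j$. In other words, it is the Rees algebra of the Jacobian
module.

Put $X^{\ast} = X \setminus f^{-1}(0)$ and $U = Z \cap X^{\ast}$. Until the end of
\subsecref{subsec:spread}, we assume:
\begin{equation} \label{eq:hyp}
	\text{$U$ is smooth, and $f|_U$ has no critical points.}
\end{equation}
The second condition is harmless, because $f|_U$ has finitely many critical values, and
the corresponding fibers can be removed from $X$.

We also need the closure $W^{\sharp} \subseteq T^{\ast}X \times \Aff^1$ of the set
\[
	\bigl\{ (x, \xi, s) \bigm| \text{$x \in U$, and $\xi - s \, df/f$ vanishes on
	$T_x U$} \bigr\}.
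\]
Its coordinate ring $R^{\sharp}$ is a graded quotient of $S[s]$, where $\deg s = 1$.
Over $U$, the projection $W^{\sharp} \to W$ is an isomorphism between vector bundles of
rank $n-d+1$. When $Z = X$, the substitution $\xi_i = (\partial_i f) T$, $s = fT$ gives
\[
	R = A[JT] \qquad \text{and} \qquad R^{\sharp} = A[(J,f)T].
\]
The following fact is classical (compare \cite{Kashiwara}).

\begin{lemma} \label{lem:finite}
The extension $R \subseteq R^{\sharp}$ is finite and birational.
\end{lemma}

\begin{proof}
Only finiteness needs a proof. By the graded Nakayama lemma, it is enough that $s$ be
nilpotent in $R^{\sharp}/(\xi_1, \dotsc, \xi_n)$. So suppose that $W^{\sharp}$ contains
a point $(x, 0, s_0)$ with $s_0 \neq 0$. Then $f(x) = 0$ by \eqref{eq:hyp}. Choose a
holomorphic arc $\bigl( x(u), \xi(u), s(u) \bigr)$ in $W^{\sharp}$, centered at this
point, with $x(u) \in U$ for $u \neq 0$. Along the arc,
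\[
	\bigl\langle \xi(u), x'(u) \bigr\rangle
		= s(u) \, \frac{d}{du} \log f \bigl( x(u) \bigr).
\]
The left side is holomorphic at $u = 0$ and the right side has a pole, which is a
contradiction.
\end{proof}

\subsection{Results from Saito's theory}
\label{subsec:Saito}

Let $(M,F)$ be the filtered left $D_X$-module underlying the intersection cohomology
Hodge module of $Z$. It has no $f$-torsion. Over $X^{\ast}$, it is the direct image of
$\mathscr{O}_U$. We shift $F$ so that $F_0 M$ is the first nonzero step. In local
coordinates $z_1, \dotsc, z_n$ on $X^{\ast}$ in which $U$ is given by
$z_{d+1} = \dotsb = z_n = 0$, we then have
\begin{equation} \label{eq:local-model}
	M \simeq D_X \big/ D_X \bigl( \partial_{z_1}, \dotsc, \partial_{z_d},
		z_{d+1}, \dotsc, z_n \bigr),
\end{equation}
with the filtration by order. In particular, $\Gr^F M[f^{-1}]$ is a line bundle on the
conormal bundle of $U$.

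The direct image of $M$ under the graph of $f$ is $M_f = M[\partial_t]$, with
\[
	\partial_i (m \partial_t^j) = (\partial_i m) \partial_t^j
		- (\partial_i f) m \partial_t^{j+1}, \qquad
	t (m \partial_t^j) = f m \partial_t^j - j m \partial_t^{j-1},
\]
and with the filtration $F_k M_f = \sum_j (F_{k-j} M) \partial_t^j$. We put
$s = -\partial_t t$, so that $ts = (s+1)t$. Filter the ring $\Ds = D_X[s]$ by total
order, giving $s$ order one. Then $\Gr \Ds = S[s]$, and $M_f$ is a filtered
$\Ds$-module. The second formula above shows that $t$ acts on $\Gr^F M_f$ as
multiplication by $f$.

Let $N = M[f^{-1}][s] f^s$, with the usual action of $\Ds$, and with
$t \bigl( m(s) f^s \bigr) = f \, m(s+1) f^s$. The rule
\[
	m \partial_t^j \mapsto (-1)^j s(s-1) \dotsm (s-j+1) f^{-j} m f^s
\]
embeds $M_f$ into $N$, and identifies $M_f[f^{-1}]$ with $N$. The induced filtration is
$F_k N = \sum_j (F_{k-j} M)[f^{-1}] \, s^j f^s$. The operator $t$ is bijective on each
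$F_k N$.

Finally, let $V^{\bullet} M_f$ be the decreasing filtration of Kashiwara and Malgrange.
It is a filtration by $\Ds$-submodules, indexed discretely by $\QQ$. The operator
$s + \beta$ is nilpotent on $\Gr_V^{\beta} = V^{\beta}/V^{>\beta}$, and
$V^{\beta}[f^{-1}] = N$ for every $\beta$. We shall use the following three results;
all subquotients carry the induced filtration $F$.

\begin{enumerate}
\item[(S1)] For $\beta > 0$ and all $k$, the map
$t \colon F_k V^{\beta} \to F_k V^{\beta+1}$ is bijective
\cite[3.2.1 and 5.1.6]{SaitoHM}.
\item[(S2)] The filtered $D_X$-module $\bigoplus_{0 < \beta \leq 1} \Gr_V^{\beta}$ has
a finite filtration, the monodromy filtration, whose graded quotients underlie Hodge
modules on $X$ up to a shift of $F$ \cite[5.1.6]{SaitoHM}.
\item[(S3)] If $(M',F)$ underlies a Hodge module on $X$, then $\Gr^F M'$ is a
Cohen-Macaulay $S$-module of dimension $n$ \cite[Lemme~5.1.13]{SaitoHM}.
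\end{enumerate}

Together, they imply that
\begin{equation} \label{eq:nearby-CM}
	\text{$\Gr^F \Gr_V^{\beta}$ is a Cohen-Macaulay $S$-module of dimension $n$, for all
	$\beta > 0$.}
\end{equation}
Indeed, (S2) and (S3) give this for $\beta \leq 1$, and (S1) then gives it for larger
$\beta$.

\section{Cohen-Macaulay modules of rank one}

\subsection{The existence theorem}
\label{subsec:CM}

For a rational number $0 < \alpha \leq 1$, we consider the graded $S[s]$-module
\[
	G^{\alpha} = \Gr^F V^{\alpha} M_f \subseteq \Gr^F M_f.
\]
When $Z = X$, we have $M = A$ and $\Gr^F M_f = A[T]$, with $T$ the class of
$-\partial_t$. Here $\xi_i$ acts as $(\partial_i f) T$, and $s$ acts as $fT$. The ideals
$I_k^{\alpha}$ are defined by $G^{\alpha} = \bigoplus_k I_k^{\alpha} T^k$. In the
notation of \cite{SY}, they are $\mathcal{I}_{k,-\alpha}(D)$, where $D$ is the divisor
of $f$.

\begin{theorem} \label{thm:main}
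Assume \eqref{eq:hyp}. Then $G^{\alpha}$ is a finitely generated, torsion-free graded
module of rank one over both $R^{\sharp}$ and $R$, and it is Cohen-Macaulay of
dimension $n+1$.
\end{theorem}

\begin{proof}
Write $G = G^{\alpha}$. We first describe $G$ away from $f = 0$. Since
$V^{\alpha}[f^{-1}] = N$, we have $G[f^{-1}] = \Gr^F N$. This is the module
$\bigl( \Gr^F M[f^{-1}] \bigr)[s]$, on which $\xi_i$ acts as
$\xi_i + s \, \partial_i f / f$. By \eqref{eq:local-model}, it is a line bundle on the
part of $W^{\sharp}$ over $U$, which is smooth of dimension $n+1$.

Next, we describe $G$ along $f = 0$. Multiplication by $f$ on $G$ is induced by $t$. By
(S1), it is injective, and its image is the submodule $\Gr^F V^{\alpha+1}$. Hence
$G/fG$ has a finite filtration whose quotients are the modules $\Gr^F \Gr_V^{\beta}$
with $\alpha \leq \beta < \alpha+1$. By \eqref{eq:nearby-CM}, $G/fG$ is finitely
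generated and Cohen-Macaulay of dimension $n$ over $S$, and therefore over $S[s]$.

Choose a finitely generated graded $S[s]$-submodule $G' \subseteq G$ that maps onto
$G/fG$ and satisfies $G'[f^{-1}] = G[f^{-1}]$. Each graded piece of $G/G'$ is a
finitely generated $A$-module. It is killed by a power of $f$, and multiplication by
$f$ is surjective on it. So $G' = G$, and $G$ is finitely generated over $S[s]$.

Now let $\fm$ be a maximal ideal of $S[s]$ in the support of $G$. If $f \notin \fm$,
then $G_{\fm}$ has depth and dimension $n+1$ by the first paragraph. If $f \in \fm$,
the same holds by the second, because $f$ is a nonzerodivisor on $G$. Thus $G$ is
Cohen-Macaulay of dimension $n+1$.

Because $G \subseteq G[f^{-1}]$, the ideal of $W^{\sharp}$ annihilates $G$, and $G$ is
torsion-free of rank one over $R^{\sharp}$. The assertions about $R$ follow from
Lemma~\ref{lem:finite}.
\end{proof}

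\begin{corollary} \label{cor:Hochster}
Let $f$ be any nonconstant function on $Z$ that vanishes on the singular locus of $Z$.
Then every local ring of the relative conormal space $W$ has a small Cohen-Macaulay
module of rank one, and so does its completion. If such a local ring is factorial, then
it is Gorenstein.
\end{corollary}

\begin{proof}
Let $x \in Z$ be a closed point. After replacing $f$ by $f - f(x)$, which does not
change $W$, condition \eqref{eq:hyp} holds in a neighborhood of $x$. The first
assertion follows by localizing and completing $G^{\alpha}$. Over a factorial local
ring, a maximal Cohen-Macaulay module of rank one is reflexive, and hence free. The
ring is then Cohen-Macaulay, and its canonical module is free for the same reason.
\end{proof}

\subsection{The dual module}
\label{subsec:duality}

The graded canonical module of $R$ is $\omega_R = \Ext_S^{n-1} \bigl( R, S(-n) \bigr)$.
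For a graded $R$-module $G$, we have
$\Hom_R(G, \omega_R) \simeq \Ext_S^{n-1} \bigl( G, S(-n) \bigr)$. Given
$0 < \alpha \leq 1$, choose a rational number $\alpha'$ with
\[
	1 - \alpha < \alpha' \leq 1 \qquad \text{and} \qquad V^{\alpha'} = V^{>1-\alpha}.
\]

\begin{theorem} \label{thm:duality}
There is an isomorphism of graded $R$-modules
\[
	\Hom_R \bigl( G^{\alpha}, \omega_R \bigr) \simeq G^{\alpha'}(d-n-1).
\]
\end{theorem}

For $Z = X$, Theorems~\ref{thm:main} and~\ref{thm:duality} give the statement in
\subsecref{subsec:background}.

We shall recognize the dual module by a form of the uniqueness of the $V$-filtration.
Call $L \subseteq N$ a \emph{lattice} if it is a finitely generated $\Ds$-submodule
with $L[f^{-1}] = N$ and $tL \subseteq L$. Say that $L$ has \emph{exponents in
$\Sigma$} if $L/tL$ is killed by a nonzero polynomial in $s$ whose roots lie in
$\Sigma$. In that case, $t^k L$ is a lattice with exponents in $\Sigma - k$, for every
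$k \in \ZZ$. By (S1) and Theorem~\ref{thm:main}, $V^{\alpha}$ is a lattice with
exponents in $(-\alpha-1, -\alpha]$, and $V^{\alpha'}$ is a lattice with exponents in
$[\alpha-2, \alpha-1)$.

\begin{lemma} \label{lem:lattice}
Two lattices with exponents in the same half-open interval $\Sigma$ of length one are
equal.
\end{lemma}

\begin{proof}
Let $L$ and $L'$ be the two lattices. For $u = \sum_j s^j m_j f^s$ in $N$, the element
$t^k u = \sum_j (s+k)^j f^k m_j f^s$ belongs to $L$ when $k$ is large, because
$L[f^{-1}] = N$. As $L'$ is finitely generated, we get $t^k L' \subseteq L$ for some
$k \geq 0$. Suppose that $k \geq 1$, and consider the induced $\Ds$-linear map
\[
	t^{k-1} L' / t^k L' \to t^{-1} L / L.
\]
Its source and target are killed by polynomials with roots in the disjoint sets
$\Sigma - k + 1$ and $\Sigma + 1$. The map is therefore zero, and
$t^{k-1} L' \subseteq L$. By induction, $L' \subseteq L$. The other inclusion follows
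by symmetry.
\end{proof}

\subsection{Proof of the duality theorem}
\label{subsec:duality-proof}

Let $\tau$ be the anti-automorphism of $\Ds$ that fixes $A$ and sends $\partial_i$ to
$-\partial_i$ and $s$ to $-s$. For a finitely generated left $\Ds$-module $L$, put
\[
	L^{\ast} = \Ext_{\Ds}^n(L, \Ds),
\]
made into a left module by $\tau$. We use the same notation over $\Ds[f^{-1}]$.

From now on, $L = V^{\alpha}$. The ring $S[s]$ is regular of dimension $2n+1$, and so
Theorem~\ref{thm:main} gives $\Ext_{S[s]}^i \bigl( G^{\alpha}, S[s] \bigr) = 0$ for
$i \neq n$. It follows that the dual of a filtered free resolution of $(L,F)$ is a
strict complex, with cohomology only in degree $n$. Thus $L^{\ast}$ has a good
filtration, whose formation commutes with localization, such that
\begin{equation} \label{eq:gr-dual}
	\Gr^F L^{\ast} \simeq \Ext_{S[s]}^n \bigl( G^{\alpha}, S[s] \bigr).
\end{equation}
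The signs coming from $\tau$ are absorbed here by multiplying by $(-1)^k$ in degree
$k$. The module \eqref{eq:gr-dual} is again Cohen-Macaulay with support $W^{\sharp}$,
and so $f$ is a nonzerodivisor on it. Consequently,
\begin{equation} \label{eq:saturated}
	L^{\ast} \subseteq L^{\ast}[f^{-1}] = N^{\ast} \qquad \text{and} \qquad
	F_k L^{\ast} = L^{\ast} \cap F_k N^{\ast}.
\end{equation}
For the same reason, $F_k V^{\alpha'} = V^{\alpha'} \cap F_k N$.

\smallskip
\emph{Step 1: the dual of $N$.}
Over $X^{\ast}$, the $D$-module $M$ is isomorphic to its holonomic dual, since duality
commutes with closed embeddings. In the local model \eqref{eq:local-model}, a filtered
free resolution of $M$ is given by the Koszul complex on $d$ operators of order one and
$n-d$ operators of order zero. Locally, the dual filtered module is therefore $M$ with
the filtration $F_{\bullet+d}$. The local endomorphisms of $M$ are scalars, and so any
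isomorphism between $M$ and its dual over $X^{\ast}$ respects these filtrations.

The module $N$ is obtained from $M[f^{-1}][s]$ by twisting with the automorphism
$\partial_i \mapsto \partial_i + s \, \partial_i f/f$ of $\Ds[f^{-1}]$. This
automorphism preserves the filtration and commutes with $\tau$. We obtain an isomorphism
$N^{\ast} \simeq N$ that takes $F_k N^{\ast}$ to $F_{k+d} N$. We use it to view
$L^{\ast}$ as a submodule of $N$.

\smallskip
\emph{Step 2: the exponents of $L^{\ast}$.}
Let $\sigma$ be the automorphism of $\Ds$ that fixes $D_X$ and sends $s$ to $s+1$.
Write $L^{\sigma}$ for $L$, with $P \in \Ds$ acting as $\sigma(P)$. We have an exact
sequence of $\Ds$-modules
\[
	0 \to L \xrightarrow{\ t\ } L^{\sigma} \to E \to 0,
\]
in which $E$ is killed by a polynomial in $s$ with roots in $(-\alpha, 1-\alpha]$. Since
$\tau \sigma \tau = \sigma^{-1}$, the dual of $t$ is a map
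$t^{\ast} \colon L^{\ast} \to L^{\ast}$ with $t^{\ast}(Pu) = \sigma(P) \, t^{\ast} u$.
Its cokernel is $\Ext_{\Ds}^{n+1}(E, \Ds)$. As $s$ is central and $\tau(s) = -s$, this
cokernel is killed by a polynomial with roots in $[\alpha-1, \alpha)$.

After inverting $f$, the map $t^{\ast}$ becomes bijective, and $t^{-1} t^{\ast}$ is a
$\Ds$-linear automorphism of $N$. Because $U$ is connected, the endomorphisms of $M$
over $X^{\ast}$ are scalars, and so $\End_{\Ds}(N) = \CC[s]$. It follows that
$t^{\ast}$ is a nonzero constant multiple of $t$. Hence $L^{\ast}$ is a lattice with
exponents in $[\alpha-1, \alpha)$.

\smallskip
\emph{Step 3: conclusion.}
The lattices $t L^{\ast}$ and $V^{\alpha'}$ both have exponents in
$[\alpha-2, \alpha-1)$, and so they are equal by Lemma~\ref{lem:lattice}. Since $t$ is
bijective on each $F_k N$, we see from \eqref{eq:saturated} that
$t F_k L^{\ast} = F_{k+d} V^{\alpha'}$. The induced map on associated graded modules is
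$S[s]$-linear, because $\sigma$ acts trivially on $\Gr \Ds$. With \eqref{eq:gr-dual},
this gives
\[
	\Ext_{S[s]}^n \bigl( G^{\alpha}, S[s] \bigr) \simeq G^{\alpha'}(d).
\]
Finally, $G^{\alpha}$ is finitely generated over $S$. The exact sequence
\[
	0 \to G^{\alpha} \otimes_S S[s](-1)
		\xrightarrow{\ 1 \otimes s - s \otimes 1\ } G^{\alpha} \otimes_S S[s]
		\to G^{\alpha} \to 0
\]
identifies the left side with $\Ext_S^{n-1} \bigl( G^{\alpha}, S \bigr)(1)$. Shifting
the grading by $-n-1$ proves Theorem~\ref{thm:duality}. \qed

\section{Consequences for higher multiplier ideals}

In this section $Z = X$, so that $R = A[JT]$.

\subsection{The sheaf on the blow-up}
\label{subsec:blowup}

Let $\pi \colon \Proj R \to X$ be the blow-up of $J$, and let $\shC^{\alpha}$ be the
coherent sheaf associated to $G^{\alpha}$. It is a maximal Cohen-Macaulay sheaf of rank
one. We write $H_+^i$ for local cohomology with respect to the ideal
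$(\xi_1, \dotsc, \xi_n)$.

For a finitely generated graded $S$-module $G$, local duality on a vector bundle
\cite[Section~2]{Schnell} gives, in each degree $k$, a spectral sequence
\begin{equation} \label{eq:local-duality}
	E_2^{p,q} = \Ext_A^p \Bigl( \Ext_S^{-q} \bigl( G, S(-n) \bigr)_{-k}, A \Bigr)
		\Longrightarrow H_+^{n+p+q}(G)_k.
\end{equation}

\begin{proposition} \label{prop:blowup}
For all integers $p$ and $k$, we have
\[
	H_+^{p+1} \bigl( G^{\alpha} \bigr)_k \simeq
		\Ext_A^p \bigl( I_{-k-1}^{\alpha'}, A \bigr),
\]
where $I_j^{\alpha'} = 0$ for $j < 0$. Consequently:
\begin{enumerate}
\item For $k \geq 0$, we have $\pi_{\ast} \shC^{\alpha}(k) = I_k^{\alpha}$, and
$R^i \pi_{\ast} \shC^{\alpha}(k) = 0$ for $i > 0$.
\item For $k < 0$, we have
$R^i \pi_{\ast} \shC^{\alpha}(k) \simeq \Ext_A^i \bigl( I_{-k-1}^{\alpha'}, A \bigr)$
for all $i \geq 0$.
\end{enumerate}
\end{proposition}

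\begin{proof}
By Theorem~\ref{thm:main}, only the row $q = 1-n$ of \eqref{eq:local-duality} is
nonzero. By Theorem~\ref{thm:duality}, the inner module in that row is
$G^{\alpha'}(-1)$. This proves the first formula. For the rest, recall that the map
$G_k^{\alpha} \to \pi_{\ast} \shC^{\alpha}(k)$ has kernel $H_+^0(G^{\alpha})_k$ and
cokernel $H_+^1(G^{\alpha})_k$, and that
$R^i \pi_{\ast} \shC^{\alpha}(k) \simeq H_+^{i+1}(G^{\alpha})_k$ for $i \geq 1$.
\end{proof}

\subsection{Analytic spread}
\label{subsec:spread}

We now localize $A$ at an arbitrary prime ideal, without changing the notation. Thus
$(A, \fm)$ is a regular local ring, say of dimension $h$. The \emph{analytic spread} of
$J$ is $\ell = \dim R/\fm R$. Since the residue field is infinite, every reduction of
$J$ contains a reduction generated by $\ell$ elements.

\begin{theorem} \label{thm:spread}
Let $0 < \alpha \leq 1$ be rational.
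\begin{enumerate}
\item We have $\max_{k \geq 0} \pd_A I_k^{\alpha} = \ell - 1$.
\item If $Q$ is a reduction of $J$, then $I_k^{\alpha} = Q \cdot I_{k-1}^{\alpha}$ for
all $k \geq \ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $H_{\fm}^i(G^{\alpha}) = \bigoplus_k H_{\fm}^i(I_k^{\alpha})$. This graded
$R$-module vanishes exactly when its localization at the homogeneous maximal ideal
does. There, $G^{\alpha}$ is Cohen-Macaulay of dimension $h+1$, with support all of
$\Spec R$. The first nonzero local cohomology therefore occurs in degree
$\dim R - \dim R/\fm R$, and so
\[
	\min_{k \geq 0} \depth_A I_k^{\alpha} = h + 1 - \ell.
\]
Now (1) follows from the Auslander-Buchsbaum formula.

For (2), we may assume that $Q = (q_1, \dotsc, q_{\ell})$. Then $G^{\alpha}$ is finitely
generated over the polynomial ring $A[T_1, \dotsc, T_{\ell}]$, where $T_i$ acts as
$q_i T$. The modules $H_+^i(G^{\alpha})$ are its local cohomology modules with respect
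to $(T_1, \dotsc, T_{\ell})$, and so they vanish for $i > \ell$. By
Proposition~\ref{prop:blowup}, they all vanish in degrees $k \geq 0$. The
Castelnuovo-Mumford regularity of $G^{\alpha}$ is thus at most $\ell - 1$, and
$G^{\alpha}$ is generated over $A[T_1, \dotsc, T_{\ell}]$ in degrees at most $\ell-1$.
\end{proof}

\begin{corollary}
For every $c \geq 0$, the multiplier ideal $\mathcal{J}(f^c)$ has projective dimension
at most $\ell-1$.
\end{corollary}

\begin{proof}
By a theorem of Budur and Saito \cite{BS},
$I_0^{\alpha} = \mathcal{J}(f^{\alpha - \varepsilon})$ for small $\varepsilon > 0$. This
covers $0 \leq c < 1$, and $\mathcal{J}(f^{c+1}) = f \cdot \mathcal{J}(f^c)$.
\end{proof}

\begin{corollary}
Let $f$ be a homogeneous polynomial of degree at least two in $n \geq 2$ variables, and
fix $\alpha$. The generic rank of the Hessian matrix of $f$ is
$1 + \max_k \pd I_k^{\alpha}$, computed at the origin. In particular, the Hessian
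determinant vanishes identically if and only if the origin is an associated point of
none of the quotients $A/I_k^{\alpha}$.
\end{corollary}

\begin{proof}
The partial derivatives are forms of the same degree, and so $R/\fm R$ is isomorphic to
$\CC[\partial_1 f, \dotsc, \partial_n f]$. The dimension of this ring is the generic
rank of the Hessian matrix. Finally, $\fm$ is associated to $A/I_k^{\alpha}$ exactly
when $\pd I_k^{\alpha} = n-1$.
\end{proof}

The powers of $J$ itself do not behave this way.

\begin{example} \label{ex:nonCM}
Let $f = x^4 + y^5 + z^2 x^2 y^3$, localized at the origin of $\Aff^3$. Let $\fa$ be the
integral closure of $(x^3, y^4)$. It contains $xy^3$ and $x^2y^2$, and so
$J \subseteq \fa$. Modulo $\fm \fa$, the derivatives $\partial_x f$ and $\partial_y f$
are $4x^3$ and $5y^4$. Hence they generate a reduction of $\fa$, and $\ell = 2$. The
monomial $x^2 y^3$ is not in $J$, as one sees by setting $z = 0$. Its class in $A/J$ is
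killed by $z$ and by a power of $(x,y)$, and so $\pd J = 2$. The proof of
Theorem~\ref{thm:spread}(1), applied to $R$ in place of $G^{\alpha}$, now shows that $R$
is not Cohen-Macaulay.
\end{example}

\section{Necessity of the hypotheses}

In this section, $B$ is a finitely generated, positively graded normal domain with
$B_0 = \CC$, and $\widehat{B}$ is its completion at the irrelevant ideal. The two
propositions below hold for every such $B$. They become counterexamples through the
following recent result \cite{OpenAI,Chen,AnghelSurvey}: \emph{there is such a ring $B$
of dimension three, the section ring of a polarized surface, for which $\widehat{B}$
has no small Cohen-Macaulay module.}

We use one standard fact repeatedly. If a local ring has a small Cohen-Macaulay module,
then so does its quotient by part of a system of parameters.

\subsection{Maps in place of functions}
\label{subsec:maps}

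For a dominant polynomial map $\Phi$, the \emph{Jacobian ideal} is generated by the
maximal minors of $d\Phi$. The \emph{relative conormal space} is the closure of the set
of covectors that vanish on $\ker d\Phi$, at points where $\Phi$ is a submersion. The
next proposition is a variant of the reduction in \cite{Tavanfar}.

\begin{proposition} \label{prop:maps}
There is a dominant polynomial map $\Phi$ with the following property. If all completed
local rings of the Rees algebra of its Jacobian ideal have small Cohen-Macaulay modules,
then so does $\widehat{B}$. The same holds for its relative conormal space.
\end{proposition}

\begin{proof}
Write $B = P/\fp$, where $P = \CC[z_1, \dotsc, z_r]$ and $\fp$ has height $g$. Choose
$a_1, \dotsc, a_g \in \fp$ that generate the maximal ideal of $P_{\fp}$, and then
$a_0 \notin \fp$ with $a_0 \fp \subseteq (a_1, \dotsc, a_g)$. Let
$I = (a_0, \dotsc, a_g)$ and $u_i = a_i/a_0$. We claim that
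\[
	P[u_1, \dotsc, u_g] \big/ (u_1, \dotsc, u_g) = B.
\]
The left side is a quotient of $P$, and $\fp$ maps to zero in it by the choice of $a_0$.
The kernel is no larger, because $P[u_1, \dotsc, u_g] \subseteq P_{\fp}$ and each $u_i$
lies in $\fp P_{\fp}$. This proves the claim.

Inverting $a_0 T$ in $P[IT]$ gives $P[u_1, \dotsc, u_g][(a_0T)^{\pm 1}]$, a domain of
dimension $r+1$. Its quotient by the $g+1$ elements $u_1, \dotsc, u_g, a_0 T - 1$ is $B$,
of dimension $r-g$. So $\widehat{B}$ is the quotient of a completed local ring of $P[IT]$
by part of a system of parameters. The same is then true for any polynomial ring over
$P[IT]$.

Now take
\[
	\Phi \colon \Aff^r \times \Aff^{g+1} \to \Aff^r \times \Aff^1, \qquad
	\Phi(z,y) = \Bigl( z, \, \sum_{i=0}^g y_i a_i(z) \Bigr).
\]
Its Jacobian ideal is $I \cdot P[y]$. The covectors that vanish on $\ker d\Phi$ are
spanned by $dz_1, \dotsc, dz_r$ and $\sum_i a_i \, dy_i$. Both rings in the statement are
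therefore polynomial rings over $P[IT]$.
\end{proof}

\subsection{Conormal varieties}
\label{subsec:conormal}

Let $\Lambda$ be the conormal variety of a subvariety $Z$, meaning the closure of the
conormal bundle of its smooth locus. The relative conormal space of the projection
$Z \times \Aff^1 \to \Aff^1$ is $\Lambda \times T^{\ast} \Aff^1$. The following
proposition therefore shows that Corollary~\ref{cor:Hochster} is false without the
condition on the singular locus.

\begin{proposition} \label{prop:conormal}
There is a closed subvariety $Z$ of an affine space, with normalization $\Spec B$, and a
closed point of its conormal variety $\Lambda$, with the following property. If the
completed local ring of $\Lambda$ at this point has a small Cohen-Macaulay module, then
so does $\widehat{B}$.
\end{proposition}

\begin{proof}
Let $P = \CC[x_1, \dotsc, x_d] \subseteq B$ be a homogeneous Noether normalization.
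Choose a squarefree $\delta \in P$ such that $B[\delta^{-1}]$ is \'etale over
$P[\delta^{-1}]$. The derivations $\partial_i$ of $P$ then extend to $B[\delta^{-1}]$.

Let $\fq$ be a prime of height one in $B$ that contains $\delta$, and let $e$ be its
ramification index. Near a general point of the corresponding divisor, the covering has
the form $\delta = u^e$ in suitable analytic coordinates. So $\delta \partial_i$ is the
sum of $e^{-1} (\partial_i \delta) \, u \partial_u$ and of $\delta$ times a regular vector
field. Hence $\delta \partial_i$ preserves $B_{\fq}$ and the powers of its maximal ideal,
and it acts on the $j$-th graded quotient as multiplication by
$(j/e) \partial_i \delta$. Since $B$ is normal, we get
$\partial_i(\delta B) \subseteq B$.

Let $b_1, \dotsc, b_m$ generate $B$ as a $P$-module. We take
$Z = \Spec (P + \delta B)$, embedded into $\Aff^{d+m}$ by the functions $x_i$ and
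$\delta b_j$. Where $\delta \neq 0$, the variety $Z$ is smooth, with coordinates
$x_1, \dotsc, x_d$. The coordinate ring $C$ of $\Lambda$ is therefore the subring of
$B[\eta] = B[\eta_1, \dotsc, \eta_m]$ generated by $P[\eta]$, by $\delta B$, and by the
elements
\[
	\xi_i = -\sum_{j=1}^m \eta_j \, \partial_i(\delta b_j), \qquad 1 \leq i \leq d.
\]

We claim that the finitely generated $P[\eta]$-module $B[\eta]/C$ is supported in
codimension at least two. It is killed by $\delta$, and so we only need to consider the
prime of $P[\eta]$ generated by an irreducible factor $\delta_1$ of $\delta$. Let $K$ be
the fraction field of $P/(\delta_1)$, and put $\bar{B} = B \otimes_P K$. Choose $i$ such
that $\partial_i \delta$ is nonzero in $K$. The map $b \mapsto \partial_i(\delta b)$
induces a $K$-linear endomorphism of $\bar{B}$. By the local computation above, its
eigenvalues have the form $(1 + j/e) \partial_i \delta$ with $j \geq 0$, and so it is
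invertible. Thus the elements $\partial_i(\delta b_j)$ span $\bar{B}$ over $K$.

Now $\bar{B}$ is a finite product of quotients of discrete valuation rings, and $K$ has
characteristic zero. So $\bar{B}$ is generated as a $K$-algebra by one element, and the
generators form a nonempty Zariski-open subset of $\bar{B}$. It follows that the generic
linear combination $\xi_i$ generates $\bar{B} \otimes_K K(\eta)$ over $K(\eta)$. The claim
follows from Nakayama's lemma.

Complete all rings at the origin of $\Spec P[\eta]$, and write
$\widehat{P} = \CC[[x,\eta]]$. Because $B$ is graded, $B[\eta]$ has only one maximal ideal
over the origin, and hence so does $C$. Thus $\widehat{C}$ is a completed local ring of
$\Lambda$. Let $H$ be a small Cohen-Macaulay module over $\widehat{C}$. It is free over
$\widehat{P}$, and so is $\End_{\widehat{P}}(H)$. By the claim, the homomorphism
$\widehat{C} \to \End_{\widehat{P}}(H)$ extends uniquely to a $\widehat{P}$-linear map on
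$\widehat{B}[[\eta]]$. The extension is multiplicative, because it is so after inverting
$\delta$. This makes $H$ a small Cohen-Macaulay module over $\widehat{B}[[\eta]]$, and
then $H/(\eta)H$ is one over $\widehat{B}$.
\end{proof}

\section{Index of notation}

\subsection{Rings and modules}

The ring $S = A[\xi_1, \dotsc, \xi_n]$ is the coordinate ring of $T^{\ast}X$, and
$\Ds = D_X[s]$ has associated graded ring $S[s]$. The relative conormal space is
$W = \Spec R$, and $W^{\sharp} = \Spec R^{\sharp}$ is finite and birational over it. Both
have dimension $n+1$, whatever the dimension $d$ of $Z$. Gradings are shifted by the rule
$G(m)_k = G_{m+k}$. For $0 < \alpha \leq 1$, we put
\[
	G^{\alpha} = \Gr^F V^{\alpha} M_f, \qquad
	G^{\alpha'} = \Gr^F V^{>1-\alpha} M_f.
\]
When $Z = X$, the piece of $G^{\alpha}$ in degree $k$ is the ideal $I_k^{\alpha}$.

\begin{thebibliography}{99}

\bibitem{Anghel}
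C.~Anghel, \emph{Polarized varieties without arithmetically Cohen-Macaulay bundles and
section rings without graded maximal Cohen-Macaulay modules in characteristic zero},
arXiv:2609.15589.

\bibitem{AnghelSurvey}
C.~Anghel, \emph{The recent counterexamples to the Eisenbud-Schreyer-Weyman Ulrich
problem (2003) and to Hochster's small Cohen-Macaulay conjecture (1973): a survey, with a
generalization to arbitrary dimension}, arXiv:2610.30027.

\bibitem{AC}
C.~Anghel and F.~Chindea, \emph{Geometric obstructions to lim Cohen-Macaulay sequences},
arXiv:2611.41725.

\bibitem{BS}
N.~Budur and M.~Saito, \emph{Multiplier ideals, $V$-filtration, and spectrum},
J.~Algebraic Geom. \textbf{14} (2005), 269--282.

\bibitem{BMR}
R.~Burity, C.~B. Miranda-Neto, and Z.~Ramos, \emph{Free divisors, blowup algebras of
Jacobian ideals, and maximal analytic spread}, arXiv:2301.03132.

\bibitem{CN}
F.~Calder\'on-Moreno and L.~Narv\'aez-Macarro, \emph{The module $\mathscr{D}f^s$ for
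locally quasi-homogeneous free divisors}, Compositio Math. \textbf{134} (2002), 59--74.

\bibitem{Chen}
L.~Chen, \emph{A local cohomology obstruction to small Cohen-Macaulay modules},
arXiv:2609.24142.

\bibitem{DY}
D.~Davis and R.~Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy
Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem{Ginsburg}
V.~Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math.
\textbf{84} (1986), 327--402.

\bibitem{Ginzburg}
V.~Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $D$-module, and
principal nilpotent pairs}, Duke Math.~J. \textbf{161} (2012), 2023--2111.

\bibitem{Hochster}
M.~Hochster, \emph{Cohen-Macaulay modules}, Conference on Commutative Algebra, Lecture
Notes in Math., vol.~311, Springer, 1973, 120--152.

\bibitem{Kashiwara}
M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38}
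(1976), 33--53.

\bibitem{OpenAI}
OpenAI, \emph{A complete local domain without a small Cohen-Macaulay module}, preprint,
September 2026, \url{https://github.com/openai/math}.

\bibitem{SaitoHM}
M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24}
(1988), 849--995.

\bibitem{SaitoMicro}
M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem{Schnell}
C.~Schnell, \emph{Local duality and mixed Hodge modules}, arXiv preprint, April 2009.

\bibitem{SY}
C.~Schnell and R.~Yang, \emph{Higher multiplier ideals}, J.~Reine Angew. Math.
\textbf{832} (2026), 153--197.

\bibitem{Schoutens}
H.~Schoutens, \emph{Hochster's small MCM conjecture for three-dimensional weakly
$F$-split rings}, Comm. Algebra \textbf{45} (2017), 262--274.

\bibitem{ST}
K.~Shimomoto and E.~Tavanfar, \emph{Remarks on the small Cohen-Macaulay conjecture and new
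instances of maximal Cohen-Macaulay modules}, arXiv:2203.10368.

\bibitem{Tavanfar}
E.~Tavanfar, \emph{Reduction of the small Cohen-Macaulay conjecture to excellent unique
factorization domains}, Arch. Math. \textbf{109} (2017), 429--439.

\end{thebibliography}

\end{document}
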